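# Coexistence in two dimensions and hybrid zones for the asymmetric exclusion-voter model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mixture on $\mathbb Z^d$ of the voter model and a simple exclusion process with a drift along one axis. The dynamics is neutral: the mean density of each type is conserved. Without drift, the planar process is known to cluster, as the voter model does. We prove that any non-zero drift reverses this. For all values of the parameters, the asymmetric mixture has a translation-invariant stationary law in which both types coexist if and only if $d\ge2$. We also show that, from the Heaviside configuration, the hybrid zone grows linearly when $d\ge2$ and the drift pushes the 1's into the 0's, whereas on the line any positive rate of voting makes its growth sublinear by a power of time.

## 1. Introduction

The *exclusion-voter model* of Belitsky, Ferrari, Menshikov and Popov [3] is an interacting particle system in which every lattice site holds a 0 or a 1. Two neighbours of different types may imitate one another, as in the voter model, or change places, as in the simple exclusion process. One can think of two opinions, or two competing species, whose members are mobile. A general reference for both ingredients is [13].

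The first question about such a model is whether the types can coexist in equilibrium. For the voter model, the answer of Clifford and Sudbury [4] and Holley and Liggett [9] is that they can if and only if $d\ge3$. In the plane, the density of unlike neighbours decays like $1/\log t$. Adding symmetric exclusion does not change the critical dimension; see Jung [12] and Astoquillca [2]. These results rest on duality with coalescing random walks, which is lost when the exclusion is asymmetric, as noted in [12].

The asymmetric mixture has been studied on the line, starting near the Heaviside configuration $\ldots111000\ldots$. Belitsky *et al.* [3] gave conditions for positive recurrence; see [18] for long-range results in the symmetric case. MacPhee, Menshikov, Volkov and Wade [15] studied the relaxation time and the size of the *hybrid zone*, the region in which both types are present. We know of no earlier results on coexistence for the asymmetric mixture in higher dimensions.

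Our main result is that **the planar voter model coexists as soon as it is mixed with an exclusion process having a drift along an axis**, however slow the exclusion and however weak the drift. Planar coexistence is known for threshold voter models [14], Lotka–Volterra models [6] and $q$-voter models [7]. In those systems a rare type has an advantage. Here it has none, since the density of 1's is constant in time for every translation-invariant initial law. Our proof covers all $d\ge2$, and we show that coexistence never occurs for $d=1$. The physical mechanism is related to the one proposed by Hwa and Kardar [10], in which nonlinear transport suppresses the fluctuations created by non-conservative noise.

The second contribution concerns hybrid zones. For pure exclusion on the line, with the 1's drifting into the 0's, the hybrid zone grows linearly ([16] and Section VIII.5 of [13]). For the planar voter model, the mean profile has width $t^{1/2}$ [5]. We prove that voter moves always destroy linear growth when $d=1$, and never do so when $d\ge2$.

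For $d\ge2$ we introduce a height function that diffuses and is pushed upwards by unlike neighbours. Let $\Gamma(t)$ be the least mean height at time $t$ over all non-negative initial heights. A maximum principle shows that $\Gamma(t)$ is at least of order $t/\log^2t$. On its own this is compatible with logarithmic clustering. However, a fluctuation bound gives $\Gamma(2t)\ge2\Gamma(t)-Ct^{4/5}$, so $\Gamma(t)/t$ can tend to zero only at a polynomial rate. Together the two estimates force linear growth. Height functions and subadditivity are standard for conservative systems on the line [16, 17], and the use of fluctuation bounds to control additivity errors is in the spirit of Alexander [1].

## 2. Definitions and statement of results

Write sites as $z=(x,y)\in\mathbb Z\times\mathbb Z^{d-1}$, put $e_1=(1,0)$, and call $\mathbb Z\times\{y\}$ *row* $y$. A *pair* consists of two nearest neighbours. It is *horizontal* if they lie in the same row.

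Fix $\beta,p\in[0,1]$. The process $(\eta_t)_{t\ge0}$ on $\{0,1\}^{\mathbb Z^d}$ is driven by independent rate-one Poisson clocks, one for each pair. When a clock rings, its pair makes one of two moves.

- With probability $\beta$, it makes a *voter move*. One of the two sites, chosen by a fair coin, copies the other.
- With probability $1-\beta$, it makes an *exclusion move*. One site is chosen to receive the larger of the two values, and the other receives the smaller. In a horizontal pair the left site is chosen with probability $p$. In any other pair the choice is fair.

For $d=1$ this is the continuous-time process of [3, 15]. Set
$$a:=(1-\beta)(\tfrac12-p),\qquad \nu_t(z):=\mathbf 1\{\eta_t(z)\ne\eta_t(z+e_1)\}.$$
For a translation-invariant initial law, $\rho(t):=\mathbb E\nu_t(0)$ is the density of unlike horizontal pairs. We say that *coexistence* holds if some translation-invariant stationary law gives no mass to the two constant configurations.

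We recall the symmetric case, due to [4, 9] for $\beta=1$ and to [12] for $p=1/2$.

**Theorem 1.** *Suppose that $\beta>0$ and $a=0$. Coexistence holds if and only if $d\ge3$.*

Our main theorem covers all remaining parameters with $\beta>0$.

**Theorem 2.** *Suppose that $\beta\in(0,1)$ and $p\ne1/2$. Coexistence holds if and only if $d\ge2$.*

Each direction has a quantitative form. For $d\ge2$, no ergodic initial law containing both types clusters. This applies in particular to product measures.

**Theorem 3.** *Suppose that $d\ge2$ and $u\in(0,1)$. There exists $c=c(d,u)>0$ such that, whenever $a\neq0$ and the initial law is translation-invariant and ergodic with density $u$,*
$$\liminf_{t\to\infty}\frac1t\int_0^t\rho(s)\,ds\ \ge\ \frac{c}{\log^2(1/|a|)}.$$

In the plane this is sharp up to the power of the logarithm; see the remark at the end of Section 5.

**Theorem 4.** *Suppose that $d=1$, $\beta>0$ and $p\in[0,1]$. There exists $C=C(\beta)$ such that, for every translation-invariant initial law and all $t\ge1$,*
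$$\frac1t\int_0^t\rho(s)\,ds\le Ct^{-\beta/24}.$$

Theorem 3 does not identify the limit of the process, nor does it exclude that a limit gives some mass to the constant configurations. We expect the following.

**Conjecture 1.** *Suppose that $d\ge2$ and $a\ne0$. From the product measure of any density $u$, the process converges in law to a spatially ergodic stationary law of density $u$.*

It is also open whether Theorem 2 holds when exclusion moves are biased in several coordinate directions at once.

We turn to the Heaviside configuration $\eta_0(x,y)=\mathbf 1\{x\le0\}$. Let $|\eta_t|$ be the size of the hybrid zone in row 0, that is, the number of sites from its leftmost 0 to its rightmost 1, taken to be zero if no 0 precedes a 1. Let $U_t:=\sum_x\nu_t(x,0)$ count the unlike pairs in that row.

**Theorem 5.** *Suppose that $\beta\in(0,1)$ and $p<1/2$, and start from the Heaviside configuration.*

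(i) *If $d\ge2$, there exists $c>0$ such that a.s. $|\eta_t|\ge ct$ for all but finitely many $t\in\mathbb N$. Moreover, $\int_0^t\mathbb EU_s\,ds\ge ct^2$ for all large $t$.*

(ii) *If $d=1$, then a.s. $|\eta_t|\le t^{1-\beta/50}$ for all large $t$.*

Section 3 contains preliminaries and defines $\Gamma$. Section 4 gives the almost linear lower bound on $\Gamma$. In Section 5 we improve it to a linear bound and prove Theorem 3. Theorems 4 and 2 are proved in Section 6, and Theorem 5 in Section 7.

## 3. Preliminaries

Reflection in the first coordinate changes the sign of $a$, so we assume $a\ge0$. Note that $a\le1/2$. In Sections 3–5, the positive constants $c,C$ may change from line to line, but they depend only on $d$ and $u$.

### 3.1. Technical tools

We use the Bernstein–Freedman inequality (see [8]). If $M$ is a square-integrable martingale with $M_0=0$ and jumps of absolute value at most $b$, then for $\theta,v>0$,
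$$\mathbb P\big(|M_t|\ge\theta,\ \langle M\rangle_t\le v\big)\le2\exp\Big(-\frac{\theta^2}{2v+2b\theta}\Big).\tag{1}$$

We couple processes with different initial configurations by using the same clocks and choices. Every move is a monotone map, so this coupling preserves the coordinatewise order. Put $K:=15d$ and $n_t:=\lceil2Kt\rceil$.

**Lemma 1.** *Let $s\le t$ and $k\ge Kt$. If two initial configurations agree at all sites at $\ell^1$-distance less than $k$ from $z$, then the coupled processes disagree at $z$ at time $s$ with probability at most $e^{-k}$.*

*Proof.* We may take $k$ to be an integer. A disagreement requires a path of $k$ steps from $z$ whose pairs ring at decreasing times in $[0,t]$. The probability of this is at most $(2dt)^k/k!\le(2edt/k)^k\le e^{-k}$. ∎

For functions on $\mathbb Z^d$, write
$$Df(z):=f(z-e_1)-f(z),\qquad \Delta f(z):=\sum_{z'\sim z}\big(f(z')-f(z)\big).$$
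Let $P_t=e^{t\Delta/2}$, with kernel $\pi_t$, and put $q_t(y):=\sum_x\pi_t(x,y)$. Under $\pi_t$ each coordinate has variance $t$. For $d\ge2$ we have the standard bounds
$$\sup_z\pi_t(z)\le C(1+t)^{-1},\qquad\sum_yq_t(y)^2\le C(1+t)^{-1/2}.\tag{2}$$

Let $\mathcal L$ be the generator of the process, and let $\lambda(z)\le2d$ be the rate at which $\eta(z)$ changes in the current configuration.

**Lemma 2.** *For every configuration and every $z$,*
$$\mathcal L\eta(z)=\tfrac12\Delta\eta(z)+aD\nu(z),\tag{3}$$
$$\lambda(z)+\lambda(z+e_1)\le\mathcal L\nu(z)+8d\,\nu(z).\tag{4}$$

*Proof.* An unlike pair changes each of its two sites at rate $\frac12+a$ if it is a horizontal 10, at rate $\frac12-a$ if it is a horizontal 01, and at rate $\frac12$ otherwise. This gives (3).

If $\nu(z)=0$, no move changes both $\eta(z)$ and $\eta(z+e_1)$, and a change of either makes $\nu(z)=1$. So (4) is an equality in this case. If $\nu(z)=1$, the left side of (4) is at most $4d$, while $\mathcal L\nu(z)\ge-4d$. ∎

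Let $M_t(z):=\eta_t(z)-\eta_0(z)-\int_0^t\mathcal L\eta_s(z)\,ds$. By (3) and variation of constants,
$$\eta_s=P_s\eta_0+aD\int_0^sP_{s-v}\nu_v\,dv+Z_s,\qquad Z_s(z):=\sum_{z'}\int_0^s\pi_{s-v}(z'-z)\,dM_v(z').\tag{5}$$

### 3.2. Height functions

From here to the end of Section 5, suppose that $d\ge2$ and $a>0$, and fix $u\in(0,1)$. A *height* for a configuration $\eta$ is a function $h:\mathbb Z^d\to\mathbb R$ such that
$$Dh=\eta-u\qquad\text{and}\qquad\sup_y|h(0,y)|<\infty.$$
A height determines its configuration. A configuration determines its heights up to a bounded function of $y$.

Given $h$, run the process from the corresponding configuration and define
$$w_t:=P_th+a\int_0^tP_{t-s}\nu_s\,ds,\qquad W_th:=\mathbb Ew_t.\tag{6}$$
By (5),
$$\eta_t-u=Dw_t+Z_t,\qquad DW_th=\mathbb E\eta_t-u.\tag{7}$$
Our central quantity is
$$\Gamma(t):=\inf\{W_th(0):\ h\text{ is a height and }h\ge0\}.$$
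By translation invariance, $h\ge0$ implies $W_th(z)\ge\Gamma(t)$ for every $z$.

**Lemma 3.** *Let $t\ge1$ and $n=n_t$.*

(i) *If two heights $h,h'$ agree on $\{|x|\le n\}$, then $|W_th(0)-W_th'(0)|\le C$.*

(ii) *For every height $h$,*
$$W_th(0)\ge\Gamma(t)+\sum_yq_t(y)\min_{|x|\le n}h(x,y)-C.$$

*Proof.* (i) We have $|h-h'|(x,y)\le(|x|-n)_+\le x^2/n$, so $P_t|h-h'|(0)\le t/n$. The two configurations agree for $-n<x\le n$. For $s\le t$, Lemma 1 gives
$$|\mathbb E\nu_s(x,y)-\mathbb E\nu'_s(x,y)|\le2e^{-Kt}+4x^2/n^2,$$
the bound being trivial when $|x|>n/2$. Hence the integral terms in $W_th(0)$ and $W_th'(0)$ differ by at most $t(2e^{-Kt}+4t/n^2)\le C$.

(ii) Let $h'$ agree with $h$ on $\{|x|\le n\}$, and let its configuration be 1 on $\{x\le-n\}$ and 0 on $\{x>n\}$. In each row, $h'$ increases away from $[-n,n]$. So if $g(y):=\min_{|x|\le n}h(x,y)$, then $h'-g$ is a non-negative height with the same configuration as $h'$. Therefore
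$$W_th'(0)=W_t(h'-g)(0)+\sum_yq_t(y)g(y)\ge\Gamma(t)+\sum_yq_t(y)g(y).$$
Now apply (i). ∎

## 4. A lower bound for the height

The idea of this section is that $Dw$ nearly vanishes at a minimum of $w$. By (7), the configuration can be locally constant there only if the noise $Z$ is large. Large noise requires many unlike pairs in the past, and these would have raised $w$.

For an integer $r\ge1$, write $\bar f(z):=r^{-1}\sum_{i=0}^{r-1}f(z+ie_1)$. This averaging commutes with $D$ and $P_t$. Put $u_0:=\min\{u,1-u\}$. Let $A(s,z)$ be the event that both
$$\int_0^\tau P_v\bar\nu_{s-v}(z)\,dv\le\frac\tau r\quad\text{for all }\tau\in[0,s]\tag{8}$$
and
$$\max\{|\bar Z_s(z)|,\ |\bar Z_s(z+e_1)|\}\ge u_0/2.\tag{9}$$

**Lemma 4.** *There exist $\kappa\ge1$ and $t_0$, depending only on $d$ and $u$, with the following property. If $t\ge t_0$ and $r=\lceil\kappa\log^2t\rceil$, then $\mathbb P(A(s,z))\le t^{-2d-1}$ for all $s\le t$, all $z$ and every initial configuration.*

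*Proof.* It suffices to treat $A(s,0)$. Let $k_v$ be the probability kernel defined by $P_v\bar f(0)=\sum_zk_v(z)f(z)$. Then $k_v\le1/r$. By (2) and the equation $\partial_vk_v=\frac12\Delta k_v$,
$$k_v(z)+|\partial_vk_v(z)|\le\frac C{r+v}.\tag{10}$$

For $i=0,1$ we have
$$\bar Z_s(ie_1)=\sum_z\int_0^sk_{s-v}(z)\,dM_v(z+ie_1).$$
A move changes at most two sites. So each of these variables is the terminal value of a martingale with jumps at most $2/r$ and predictable quadratic variation at most $2V$, where
$$V:=\int_0^s\sum_zk_{s-v}(z)^2\big(\lambda_v(z)+\lambda_v(z+e_1)\big)\,dv.$$

To bound $V$, consider the process $v\mapsto\sum_zk_{s-v}(z)^2\nu_v(z)$, which takes values in $[0,1/r]$. Let $N$ be its martingale part. Dynkin's formula gives
$$\int_0^s\sum_zk_{s-v}(z)^2\,\mathcal L\nu_v(z)\,dv\le\frac1r+|N_s|+\int_0^s\sum_z\big|\partial_v\big(k_{s-v}(z)^2\big)\big|\,\nu_v(z)\,dv.$$
Combining this with (4) and (10), we obtain
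$$V\le\frac1r+|N_s|+C\int_0^s\frac{P_v\bar\nu_{s-v}(0)}{r+v}\,dv.\tag{11}$$
If (8) holds, integration by parts bounds the last integral by $r^{-1}\int_0^s(r+v)^{-1}dv\le r^{-1}\log(1+t)$.

A move changes at most four of the variables $\nu(z)$. Hence $N$ has jumps at most $4/r^2$, and
$$\langle N\rangle_s\le C\int_0^s\sum_zk_v(z)^4\,dv\le C\int_0^\infty\frac{dv}{(r+v)^3}\le\frac C{r^2}.$$
Since $r\ge\log t$, (1) gives $\mathbb P(|N_s|\ge r^{-1}\log t)\le2e^{-c\log^2t}$. Outside this event, (8) and (11) imply $V\le Cr^{-1}\log t$. Applying (1) to $\bar Z_s(0)$ and $\bar Z_s(e_1)$, we conclude that
$$\mathbb P(A(s,0))\le2e^{-c\log^2t}+4e^{-cr/\log t}\le2e^{-c\log^2t}+4t^{-c\kappa}.$$
The constant $c$ does not depend on $\kappa$. Choose $\kappa$, and then $t_0$, sufficiently large. ∎

**Lemma 5.** *There exists $t_1=t_1(d,u)$ such that, for all $t\ge t_1$,*
$$\Gamma(t)\ge\frac{c\,a\,t}{\log^2t}-C\log^2t.$$

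*Proof.* Fix a height $h\ge0$ and $t\ge\max\{t_0,6/u_0\}$, and take $r$ as in Lemma 4. With $|z|$ the Euclidean norm, define
$$F_s(z):=\bar w_s(z)+t^{-3}\big(|z|^2+sd\big)-as/r,\qquad0\le s\le t.$$
The middle term solves the heat equation. So by (6), each $F_\cdot(z)$ is Lipschitz, and
$$\partial_sF_s=\tfrac12\Delta F_s+a(\bar\nu_s-1/r)\quad\text{for a.e. }s,\tag{12}$$
$$F_s=P_\tau F_{s-\tau}+a\int_0^\tau\big(P_v\bar\nu_{s-v}-1/r\big)\,dv\quad\text{for }\tau\le s.\tag{13}$$

Since $w\ge0$, we have $F_0\ge0$, and $F_s\ge0$ outside the finite set $B:=\{z:|z|<t^2\}$. Let
$$\ell(s):=\min\Big\{0,\ \min_{v\le s,\ z\in B}F_v(z)\Big\}.$$
Then $\ell$ is Lipschitz and non-increasing, $\ell(0)=0$, and $F_v(z)\ge\ell(v)$ for all $v\le t$ and all $z\in\mathbb Z^d$.

For almost every $s\in(0,t)$, the function $\ell$ is differentiable at $s$ and (12) holds at every site. Consider such an $s$ with $\ell'(s)<0$. We claim that
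$$\ell'(s)\ge-a/r,\quad\text{and}\quad A(s,z)\text{ occurs for some }z\in B.\tag{14}$$

Since $\ell(v)>\ell(s)$ for all $v<s$, there is a $z\in B$ with $F_s(z)=\ell(s)$. This site minimizes $F_s$ over $\mathbb Z^d$. The non-negative function $F_\cdot(z)-\ell$ vanishes at $s$, so its derivative vanishes there too. By (12),
$$0>\ell'(s)=\partial_sF_s(z)\ge a\big(\bar\nu_s(z)-1/r\big).$$
This gives $\ell'(s)\ge-a/r$. It also gives $\bar\nu_s(z)=0$, because $r\bar\nu_s(z)$ is an integer. Thus $\eta_s$ is constant on $z,z+e_1,\dots,z+re_1$.

Next, $F_{s-\tau}\ge\ell(s)=F_s(z)$ everywhere. Evaluating (13) at $z$ therefore yields (8).

Finally, minimality gives $DF_s(z)\ge0\ge DF_s(z+e_1)$. The quadratic term of $F$ contributes at most $3/t\le u_0/2$ in absolute value to each of these differences. Hence
$$D\bar w_s(z)\ge-u_0/2,\qquad D\bar w_s(z+e_1)\le u_0/2.$$
If the constant value of $\eta_s$ is 0, then (7) gives $\bar Z_s(z)\le-u+u_0/2$. If it is 1, then (7) gives $\bar Z_s(z+e_1)\ge1-u-u_0/2$. In either case (9) holds. This proves (14).

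By (14), Fubini's theorem and Lemma 4,
$$\mathbb E\ell(t)\ge-\frac ar\int_0^t\sum_{z\in B}\mathbb P(A(s,z))\,ds\ge-C.$$
As $F_t(0)\ge\ell(t)$, it follows that $\mathbb E\bar w_t(0)\ge at/r-C$. By (7), $|DW_th|\le1$, so $W_th(0)\ge at/r-r-C$. Take the infimum over $h$. ∎

## 5. Persistence of unlike pairs in two or more dimensions

We first bound the fluctuations of the number of 1's in a segment of a row. We have little control over the horizontal motion of a discrepancy, but (3) determines exactly how its mean spreads among the rows.

**Lemma 6.** *Let $t\ge1$, let $I$ be a segment of a row with at most $n_t$ sites, and put $S:=\sum_{z\in I}\eta_t(z)$. For every deterministic initial configuration,*
$$\mathbb P\big(|S-\mathbb ES|\ge t^{4/5}\big)\le2\exp(-ct^{1/10}).$$

*Proof.* We may suppose that $I$ lies in row 0. For $s\le t$, let $f_s(\eta)$ be the mean of $\sum_{z\in I}\eta_s(z)$ when $\eta_0=\eta$. Let $\delta_s(z')$ be the largest change in $f_s$ that can be caused by changing $\eta$ at the single site $z'=(x',y')$.

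Couple two configurations $\eta\le\eta'$ that differ only at $z'$, and put $m_s(z):=\mathbb E[\eta'_s(z)-\eta_s(z)]\ge0$. By Lemma 1, both $m_s(z)$ and $\mathbb E[\nu'_s(z)-\nu_s(z)]$ decay exponentially in $z$, uniformly for $s\le t$. We may therefore subtract the two equations given by (3) and sum over $x$. The term containing $D$ and the horizontal part of $\Delta$ telescope. Thus $y\mapsto\sum_xm_s(x,y)$ is a bounded solution of the heat equation on $\mathbb Z^{d-1}$, and
$$\sum_xm_s(x,y)=q_s(y-y').$$
Since $m_s\ge0$, this shows that $\delta_s(z')\le q_s(y')\le1$.

If $z'$ is at $\ell^1$-distance at least $Kt$ from $I$, Lemma 1 gives $\delta_s(z')\le\sum_{z\in I}e^{-|z-z'|_1}$. The sum of these bounds over all such $z'$ is at most $C$. Each row contains at most $Ct$ other sites. By (2),
$$\sum_{z'}\delta_s(z')^2\le Ct(1+s)^{-1/2}.$$
The martingale $f_{t-s}(\eta_s)$, $0\le s\le t$, runs from $\mathbb ES$ to $S$. Its jumps are at most 2, and its predictable quadratic variation is at most
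$$4d\int_0^t\sum_{z'}\delta_s(z')^2\,ds\le Ct^{3/2}.$$
Now apply (1). ∎

**Lemma 7.** *For all $t\ge1$, $\ \Gamma(2t)\ge2\Gamma(t)-Ct^{4/5}$.*

*Proof.* Fix a height $h\ge0$. Let $h_t$ be the random height for $\eta_t$ that satisfies $h_t(0,y)=W_th(0,y)$ for every $y$. By (7),
$$D(h_t-W_th)=\eta_t-\mathbb E\eta_t.$$
So $(h_t-W_th)(x,y)$ is, up to sign, a centred sum of $|x|$ consecutive values of $\eta_t$ in row $y$. In particular, $\mathbb Eh_t=W_th$. With $n=n_t$, Lemma 6 and a union bound give, for every $y$,
$$\mathbb E\max_{|x|\le n}|h_t-W_th|(x,y)\le t^{4/5}+4n^2\exp(-ct^{1/10})\le Ct^{4/5}.$$
Since $W_th\ge\Gamma(t)$ everywhere,
$$\mathbb E\min_{|x|\le n}h_t(x,y)\ge\Gamma(t)-Ct^{4/5}.\tag{15}$$

By (6) and the Markov property at time $t$,
$$W_{2t}h=P_tW_th+a\int_0^tP_{t-s}\mathbb E\nu_{t+s}\,ds=\mathbb E[W_th_t].$$
Applying Lemma 3(ii) to $h_t$ and using (15), we obtain $W_{2t}h(0)\ge2\Gamma(t)-Ct^{4/5}$. Take the infimum over $h$. ∎

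**Proposition 1.** *For all $t\ge Ca^{-6}$,*
$$\Gamma(t)\ge\frac{c\,a\,t}{\log^2(1/a)}.$$

*Proof.* Put $\gamma(t):=\Gamma(t)/t$. Lemma 7 gives $\gamma(2t)\ge\gamma(t)-Ct^{-1/5}$, and these errors are summable along the sequence $t,2t,4t,\dots$. Together with Lemma 5, this gives constants $c_1,C_1$ such that
$$\gamma(2^it)\ge\frac{c_1a}{\log^2t}-C_1t^{-1/5}\qquad(t\ge t_1,\ i\ge0).$$

Let $T:=C_2a^{-6}$ with $C_2\ge t_1$. For $t\ge T$ we have $t^{-1/5}\le at^{-1/30}$. So if $C_2=C_2(d,u)$ is large enough, the second term on the right is at most half the first.

Every time greater than or equal to $T$ has the form $2^it$ with $t\in[T,2T)$. Hence $\gamma\ge c_1a/(2\log^2(2T))$ on $[T,\infty)$. Finally, $\log(2T)\le C\log(1/a)$ because $a\le1/2$. ∎

*Proof of Theorem 3.* Fix $T\ge0$. By the ergodic theorem, each row $y$ of $\eta_T$ has an a.s. density $\theta_T(y)$ of 1's, the same in both directions. Let $h$ be the height for $\eta_T$ that vanishes on $\{x=0\}$. By (3), $\mathbb E\eta_T\equiv u$, so $\mathbb Eh\equiv0$. By bounded convergence,
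$$\frac1n\,\mathbb E\max_{|x|\le n}|h(x,y)|\longrightarrow\varepsilon_T:=\mathbb E|\theta_T(0)-u|,$$
and the left side does not depend on $y$. Taking expectations in (6) and in Lemma 3(ii), we find that
$$a\int_T^{T+t}\rho(s)\,ds=\mathbb E[W_th(0)]\ge\Gamma(t)-2K\varepsilon_Tt-o(t).$$
By Proposition 1, it remains to show that $\varepsilon_T\to0$ as $T\to\infty$. (For a product measure one can simply take $T=0$.)

Average (5), at time $T$, over $r$ consecutive sites of a row. We have $|D\bar\nu|\le1/r$. The quadratic variation bound in the proof of Lemma 4, with $k_v\le1/r$, gives $\mathbb E\bar Z_T(z)^2\le CT/r$. Letting $r\to\infty$ yields
$$\theta_T(0)=\sum_yq_T(y)\theta_0(y).$$
By the spectral theorem for the shifts in $y$, the right side converges in $L^2$ to a random variable invariant under those shifts. The limit is also invariant under the shift in $x$, since every $\theta_0(y)$ is. By ergodicity it equals $u$. ∎

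**Remark.** Suppose that $d=2$ and $\beta>0$, with a translation-invariant initial law. Up to an error of at most $4a$, the function $z\mapsto\mathbb P(\eta_t(0)\ne\eta_t(z))$ solves the backward equation for the difference of two ancestral lines in the model with $p=1/2$. Two such lines started at neighbouring sites fail to coalesce by time $s$ with probability $O(1/\log s)$. Thus $\rho(t+s)\le C(\beta)/\log s+4as$. Taking $s=a^{-1/2}$ gives
$$\limsup_{t\to\infty}\rho(t)\le\frac{C(\beta)}{\log(1/a)}.$$

## 6. Clustering in one dimension

In this section $d=1$ and $\beta>0$. For real $n\ge2$, put
$$G(x):=\frac12\log\frac{x^2+n^2}{x^2+1},\qquad Y(\eta):=\sum_x\big(G(x-1)-G(x)\big)\eta(x).$$
The function $G$ is positive, even and decreasing in $|x|$. Also $G(0)=\log n$ and $\int_{\mathbb R}G=\pi(n-1)$, so $\sum_xG(x)\le5n$. The variable $Y$ is a truncated Hilbert transform of $\eta$. The next lemma adapts the classical proof that the conjugate of a bounded function is exponentially integrable [19].

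**Lemma 8.** *If $\eta$ has a translation-invariant law, then $\mathbb Ee^{|Y|/3}\le4e^{2\pi/3}$.*

*Proof.* For complex $\zeta$ with $\operatorname{Im}\zeta>-1$, define the analytic function
$$\Psi(\zeta):=\int_{\mathbb R}\eta(\lceil\xi\rceil)\Big(\frac1{\xi-\zeta-\mathrm i}-\frac1{\xi-\zeta-\mathrm in}\Big)d\xi.$$
Then $\operatorname{Re}\Psi(0)=Y$ and $|\Psi(\zeta)|\le\pi n/(1+\operatorname{Im}\zeta)$. For real $\zeta$ we have $|\Psi'(\zeta)|\le2\pi$. We also have $|\operatorname{Im}\Psi(\zeta)|\le\pi$, since $\operatorname{Im}\Psi$ is a difference of two Poisson integrals with values in $[0,\pi]$.

Each of the functions $\zeta\mapsto\mathbb Ee^{\pm\Psi(\zeta)/3}$ is analytic, has period 1, and tends to 1 uniformly as $\operatorname{Im}\zeta\to\infty$. By Cauchy's theorem, its integral over $[0,1]$ is 1. Taking real parts and using $\cos(\pi/3)=1/2$, we obtain
$$\int_0^1\mathbb Ee^{\pm\operatorname{Re}\Psi(\zeta)/3}\,d\zeta\le2.$$
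The lemma follows because $|\operatorname{Re}\Psi(\zeta)-Y|\le2\pi$ on $[0,1]$. ∎

*Proof of Theorem 4.* Consider
$$Q(t):=\sum_xG(x)\,\mathbb E[\eta_t(0)\eta_t(x)]\in[0,5n].$$
By (3), $\mathcal L\eta=Dj$, where $j(x):=\frac12(\eta(x)-\eta(x+1))+a\nu(x)$ satisfies $|j(x)|\le\nu(x)$. By translation invariance and summation by parts, the terms $\eta(0)\mathcal L\eta(x)+\eta(x)\mathcal L\eta(0)$ contribute $2\mathbb E[j_t(0)Y(\eta_t)]$ to $Q'(t)$.

The remaining terms come from products of the increments of $\eta(0)$ and $\eta(x)$. Voter moves contribute $\beta\rho(t)G(0)$. Each exchange involving site 0 contributes its rate times $G(0)-G(1)\ge0$. Hence
$$Q'(t)\ge\beta\rho(t)\log n-2\mathbb E\big[\nu_t(0)|Y(\eta_t)|\big].$$
For any $\theta>0$, Lemma 8 gives
$$\mathbb E[\nu_t(0)|Y|]\le\theta\rho(t)+\mathbb E(|Y|-\theta)_+\le\theta\rho(t)+Ce^{-\theta/3}.$$
With $\theta=(\beta/4)\log n$, we get $Q'(t)\ge(\beta/2)\rho(t)\log n-Cn^{-\beta/12}$. Integrating,
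$$\frac\beta2\log n\int_0^t\rho(s)\,ds\le5n+Ctn^{-\beta/12}.$$
Take $n=2\sqrt t$. ∎

*Proof of Theorem 2.* If $d=1$, Theorem 4 shows that a translation-invariant stationary law has no unlike pairs. It is therefore concentrated on the constant configurations.

If $d\ge2$, start from the product measure of density $1/2$. Let $\mu$ be a weak limit point, as $t\to\infty$, of the law of $\eta_s$ averaged over $s\in[0,t]$. Then $\mu$ is translation-invariant and stationary (Proposition I.1.8 of [13]). By Theorem 3, $\mu(\eta(0)\ne\eta(e_1))>0$. The point masses at the two constant configurations are themselves stationary. Removing these atoms from $\mu$ and normalizing gives the required law. ∎

## 7. Size of the hybrid zone

We now start from the Heaviside configuration, and constants may depend on $\beta$ and $p$. On the line, we control the rightmost 1 with a test function that vanishes at a barrier, in the manner of support estimates for critical branching processes [11].

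**Lemma 9.** *Suppose that $d=1$ and $\beta>0$. For an integer $b\ge1$, let $T_b$ be the first time at which site $b$ holds a 1. Then*
$$\mathbb P(T_b\le t)\le\frac8{\beta b^2}\int_0^t\mathbb EU_s\,ds.$$

*Proof.* Put $m:=4/\beta$ and fix an integer $k$ with $0\le k<b$. Define the non-increasing sequence
$$g_x:=1\quad(x\le k),\qquad g_x:=\frac{b-x}{m+b-x}\quad(k<x\le b),$$
and let $\Phi(\eta):=\prod_{x\le b:\,\eta(x)=1}g_x$. Then $\Phi(\eta_0)=1$, we have $0<\Phi\le1$ before $T_b$, and $\Phi=0$ at time $T_b$.

Before $T_b$, every unlike pair $(x,x+1)$ has $x<b$. A pair 01 makes a non-negative contribution to $\mathcal L\Phi/\Phi$, because $g_x/g_{x+1}\ge1$ and $g_x+1/g_{x+1}\ge2$. A pair 10 contributes
$$(1-\beta)(1-p)\Big(\frac{g_{x+1}}{g_x}-1\Big)+\frac\beta2\Big(g_{x+1}+\frac1{g_x}-2\Big)\ \ge\ \frac1{g_x}\Big(\frac\beta2(1-g_x)^2-(g_x-g_{x+1})\Big).$$
The right side vanishes for $x<k$, and it is at least $-m/(b-k)$ for $x=k$. For $k<x<b$ it is non-negative, since
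$$g_x-g_{x+1}\le\frac{2m}{(m+b-x)^2}=\frac\beta2(1-g_x)^2.$$
Thus $\mathcal L\Phi\ge-m\nu(k)/(b-k)$ before $T_b$. Dynkin's formula gives
$$\mathbb P(T_b\le t)\le1-\mathbb E\Phi(\eta_{t\wedge T_b})\le\frac m{b-k}\int_0^t\mathbb E\nu_s(k)\,ds.$$
Multiply by $b-k$ and sum over $k$. ∎

*Proof of Theorem 5.* The law of the process is invariant under the map $\eta(x,y)\mapsto1-\eta(1-x,y)$. Estimates for 1's on the right therefore apply equally to 0's on the left.

(i) Take $u=1/2$. Then $h(x,y)=|x|/2$ is a non-negative height for $\eta_0$. Let $n=n_t$ and $S:=\sum_{x=1}^n\eta_t(x,0)$. By (7),
$$\mathbb ES=W_th(0)-W_th(ne_1)+n/2.$$
The configuration of all 0's has height $h'(x,y)=x/2$, and $W_th'=h'$. So Lemma 3(i), centred at $ne_1$, gives $W_th(ne_1)\le n/2+C$. Hence $\mathbb ES\ge\Gamma(t)-C$.

By Proposition 1, Lemma 6 and the Borel–Cantelli lemma, a.s. for all large integers $t$, at least $ct$ positive sites of row 0 hold 1's. By symmetry, at least $ct$ non-positive sites hold 0's. This proves the first assertion.

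Summing (6) along row 0 and using invariance under shifts in $y$, we obtain
$$\sum_x(W_th-h)(x,0)=\frac t2+a\int_0^t\mathbb EU_s\,ds.$$
Every summand is non-negative, since $P_th\ge h$. Those with $|x|\le\Gamma(t)$ are at least $\Gamma(t)/2$. So the sum is at least $\Gamma(t)^2/2$, and Proposition 1 gives the second assertion.

(ii) Let $t\ge1$ and $n=n_t$. Consider the configuration of period $4n$ that agrees with $\eta_0$ on $(-2n,2n]$. Let $\rho$ refer to the process started from a uniformly chosen translate of it.

For $|x|\le n$, use Lemma 1 to compare $\nu_s(x)$ with its value in the unshifted periodic process. For $|x|>n$, compare instead with a constant configuration. This gives $\mathbb EU_s\le4n\rho(s)+C$ for $s\le t$. By Theorem 4,
$$\int_0^t\mathbb EU_s\,ds\le Ct^{2-\beta/24}.$$
With $b=\lceil t^{1-\beta/49}\rceil$, Lemma 9 yields $\mathbb P(T_b\le t)\le Ct^{2\beta/49-\beta/24}$, which is summable along $t=2^i$. By symmetry and the Borel–Cantelli lemma, a.s.
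$$\max_{s\le2^i}|\eta_s|\le C\,2^{i(1-\beta/49)}\quad\text{for all large }i.$$
The assertion follows. ∎

## References

[1] Alexander, K.S. (1997). Approximation of subadditive functions and convergence rates in limiting-shape results. *Ann. Probab.* **25** 30–55.

[2] Astoquillca, J. (2026). On the stationary measures of two variants of the voter model. *J. Theoret. Probab.* **39**, article 34. arXiv:2409.16064.

[3] Belitsky, V., Ferrari, P.A., Menshikov, M.V. and Popov, S.Yu. (2001). A mixture of the exclusion process and the voter model. *Bernoulli* **7** 119–144.

[4] Clifford, P. and Sudbury, A. (1973). A model for spatial conflict. *Biometrika* **60** 581–588.

[5] Cox, J.T. and Durrett, R. (1995). Hybrid zones and voter model interfaces. *Bernoulli* **1** 343–370.

[6] Cox, J.T., Merle, M. and Perkins, E. (2010). Coexistence in a two-dimensional Lotka–Volterra model. *Electron. J. Probab.* **15** 1190–1266.

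[7] Cox, J.T. and Perkins, E. (2025). A complete convergence theorem for the $q$-voter model and other voter model perturbations in two dimensions. *Electron. J. Probab.* **30**, article 9.

[8] Dzhaparidze, K. and van Zanten, J.H. (2001). On Bernstein-type inequalities for martingales. *Stochastic Process. Appl.* **93** 109–117.

[9] Holley, R. and Liggett, T.M. (1975). Ergodic theorems for weakly interacting infinite systems and the voter model. *Ann. Probab.* **3** 643–663.

[10] Hwa, T. and Kardar, M. (1989). Dissipative transport in open systems: an investigation of self-organized criticality. *Phys. Rev. Lett.* **62** 1813–1816.

[11] Iscoe, I. (1988). On the supports of measure-valued critical branching Brownian motion. *Ann. Probab.* **16** 200–221.

[12] Jung, P. (2005). The noisy voter-exclusion process. *Stochastic Process. Appl.* **115** 1979–2005.

[13] Liggett, T.M. (1985). *Interacting Particle Systems*. Springer.

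[14] Liggett, T.M. (1994). Coexistence in threshold voter models. *Ann. Probab.* **22** 764–802.

[15] MacPhee, I.M., Menshikov, M.V., Volkov, S. and Wade, A.R. (2010). Passage-time moments and hybrid zones for the exclusion-voter model. *Bernoulli* **16** 1312–1342.

[16] Rost, H. (1981). Non-equilibrium behaviour of a many particle process: density profile and local equilibria. *Z. Wahrsch. Verw. Gebiete* **58** 41–53.

[17] Seppäläinen, T. (1999). Existence of hydrodynamics for the totally asymmetric simple $K$-exclusion process. *Ann. Probab.* **27** 361–415.

[18] Sturm, A. and Swart, J.M. (2008). Tightness of voter model interfaces. *Electron. Commun. Probab.* **13** 165–174.

[19] Zygmund, A. (1959). *Trigonometric Series*, 2nd ed., Chapter VII. Cambridge University Press.
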